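\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}
\newcommand{\E}{{\mathscr E}}

\begin{document}
\title{A short proof of the theorem on almost Engel compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ is almost Engel if each $g\in G$ has a finite Engel sink, that is, a finite set in which every sequence $[x,g],\ [[x,g],g],\dots$ eventually stays. Khukhro and Shumyatsky proved that a compact (Hausdorff) almost Engel group has a finite normal subgroup with locally nilpotent quotient, and that a uniform bound on the sizes of the sinks gives a bound on the order of this subgroup.

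We give a short proof of both statements by finding an open subgroup that centralizes all the sinks. The classification of finite simple groups and the Hall--Higman theorems are no longer needed. Apart from textbook results, the proof uses only the Wilson--Zelmanov theorem on Engel profinite groups, which is applied once, at the last step.
\end{abstract}
\maketitle

\section{Introduction}

For elements $x,g$ of a group $G$, put $[x,g]=x^{-1}x^g$, and define $[x,{}_0g]=x$ and $[x,{}_{n+1}g]=[[x,{}_ng],g]$. The group is an Engel group if each of the sequences $[x,{}_ng]$ reaches $1$. Locally nilpotent groups, that is, groups whose finitely generated subgroups are nilpotent, have this property. By a theorem of Wilson and Zelmanov \cite[Theorem~5]{wi-ze}, every Engel profinite group is locally nilpotent, and Medvedev \cite{med} showed that the same holds for compact groups. (All compact groups in this paper are Hausdorff.)

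Khukhro and Shumyatsky \cite{ks} weakened the Engel condition as follows.

\begin{definition*}
A group $G$ is \emph{almost Engel} if to each $g\in G$ there corresponds a finite subset of $G$ which, for each $x\in G$, contains $[x,{}_ng]$ for all but finitely many $n$.
\end{definition*}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[Khukhro--Shumyatsky]\label{t-main}
Every almost Engel compact group $G$ has a finite normal subgroup $K$ with $G/K$ locally nilpotent.
\end{theorem}

The proof in \cite{ks} starts from a quantitative theorem on finite groups, which depends on the classification of finite simple groups and on the Hall--Higman theorems. In the profinite case, an open pronilpotent subgroup is obtained from that theorem, a result on profinite $FC$-groups, and an extension of Hall's nilpotency criterion. This is followed by an induction on the index involving Schur multipliers. The compact case requires in addition the structure of connected compact groups, a theorem on linear Engel groups, and a study of actions on divisible abelian groups.

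We use none of these steps. Let $\E(g)$ be the smallest finite set corresponding to $g$ in the definition, called the \emph{Engel sink} of $g$. If a subgroup $N$ of finite index centralizes all the sinks, then $\E(g)$ depends only on the coset $Ng$, and it follows quickly that the sinks generate a finite subgroup. Two observations lead to such an $N$. First, in a finite group a sink can always be enlarged by lifting through a non-nilpotent normal subgroup. By compactness, this gives an open pronilpotent subgroup in the profinite case. Second, differentiating Engel words along one-parameter subgroups shows that the identity component of an almost Engel closed group of unitary matrices is central. This reduces compact groups to profinite ones.

The Wilson--Zelmanov theorem serves only to pass from ``$G/K$ is Engel'' to ``$G/K$ is locally nilpotent''. It is also used in \cite{ks}, and it is itself a consequence of Theorem~\ref{t-main}.

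It is further shown in \cite{ks} that if all the sinks have at most $m$ elements, then $|K|$ can be bounded in terms of $m$. We recover this in Corollary~\ref{c-bound}, with a double counting argument in place of the classification.

We know of no proof of Theorem~\ref{t-main} other than the one in \cite{ks}, which develops the method of \cite{ks16}. The extension to countable sinks in \cite{ks-count} uses Theorem~\ref{t-main} as an ingredient. The later results on finite groups in which only the $p$-elements \cite{dcs}, or only one element \cite{ks26}, have small sinks rely on the classification.

Several of our tools come from these papers. The description of sinks by periodic points, and the fact that they are subgroups in metabelian groups, are in \cite[\S\,2]{ks}. The device of applying Baer's theorem to an open normal subgroup that avoids a sink is in \cite[\S\,4]{ks}. Our nested cosets are a form of the Baire category argument applied there to a metabelian section. The countable covering in Lemma~\ref{l-unitary} is analogous to one in \cite[\S\,2]{ks-count}, and reductions to abelian subgroups like the one in \S\,\ref{s-bound} occur in \cite{dcs,ks}. Our passage from a large hypercentre to a finite normal subgroup is modelled on the generalizations of Schur's theorem in \cite{dgms,kos}, although we do not need those results.

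Sinks in abstract groups are discussed in \S\,\ref{s-sinks}. Two lemmas on finite groups are proved in \S\,\ref{s-fin} and applied to profinite groups in \S\,\ref{s-prof}, and the proof of Theorem~\ref{t-main} is completed in \S\,\ref{s-comp}. The quantitative statement, which plays no part in that proof, is treated in \S\,\ref{s-bound}.

We write $\gamma_i(G)$ and $\zeta_i(G)$ for the terms of the lower and upper central series. For a finite group $G$, the hypercentre is $\zeta_\infty(G)$ and the Fitting subgroup is $F(G)$. If $g$ normalizes a subgroup $H$, we say that $g$ is \emph{Engel on} $H$ if for each $x\in H$ there is $n$ with $[x,{}_ng]=1$. A \emph{finite quotient} of a compact group means a quotient by an open normal subgroup. A quantity is \emph{$(a,b,\dots)$-bounded} if it has an upper bound depending only on $a,b,\dots$.

\section{Properties of Engel sinks}\label{s-sinks}

In this section $G$ is an abstract almost Engel group. For $g\in G$ we put
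$$
\E(g)=\{z\in G\mid z=[z,{}_ng]\text{ for some }n\geq 1\}.
$$
This is the set of periodic points of the map $x\mapsto [x,g]$. It contains $1$ and is permuted by this map. It is immediate that
$$
\E(g)^h=\E(g^h)\quad\text{for all }h\in G,\qquad \E(g)\subseteq\gamma_i(G)\quad\text{for all }i.
$$
The following facts will often be used without mention.

\begin{lemma}\label{l-sink}
Let $g\in G$.

{\rm (a)} The set $\E(g)$ is finite, and it is the smallest set in which every sequence $[x,{}_ng]$ eventually stays.

{\rm (b)} If $g$ normalizes a subgroup $H$, then $g$ is Engel on $H$ if and only if $\E(g)\cap H=\{1\}$.

{\rm (c)} Every quotient $G/N$ is almost Engel, and $\E(gN)$ is the image of $\E(g)$.
\end{lemma}

\begin{proof}
A set in which all the sequences eventually stay contains every periodic point, so $\E(g)$ is finite. Each sequence $[x,{}_ng]$ takes finitely many values, so it is eventually periodic and eventually stays in $\E(g)$. This gives (a), and (b) follows. For (c), the image of $\E(g)$ consists of periodic points. It contains all of them because every sequence $[xN,{}_ngN]$ eventually stays in it.
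\end{proof}

The next lemma produces the subgroup $K$ of Theorem~\ref{t-main}. It uses Schur's theorem: if $|K:Z(K)|\leq k$, then $K'$ is finite of $k$-bounded order (see \cite[10.1.4]{rob} and its proof).

\begin{lemma}\label{l-gen}
Suppose that a subgroup $N$ of finite index $k$ in $G$ centralizes every sink. Then the sinks generate a finite normal subgroup $K$, and $G/K$ is an Engel group. If every sink has at most $m$ elements, then $|K|$ is $(k,m)$-bounded.
\end{lemma}

\begin{proof}
The subgroup $K$ is normal because conjugation permutes the sinks, and $G/K$ is Engel by Lemma~\ref{l-sink}(a). Since $K\cap N\leq Z(K)$, Schur's theorem shows that $K'$ is finite of $k$-bounded order. Passing to $G/K'$, we may assume that $K$ is abelian. Then each $\E(g)$ is a subgroup, being the set of periodic points of the endomorphism $x\mapsto[x,g]$ of $K$.

For $u\in N$ the maps $x\mapsto[x,ug]$ and $x\mapsto[x,g]$ agree on $K$, so $\E(ug)=\E(g)$. Thus there are at most $k$ different sinks, and $K$ is the product of these finite subgroups.
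\end{proof}

\section{Finite groups}\label{s-fin}

We need both halves of Baer's theorem on Engel elements of a finite group $G$ \cite[12.3.7]{rob}:
\begin{itemize}
\item[(B1)] if $g$ is Engel on $G$, then $g\in F(G)$;
\item[(B2)] if $x\in G$ and for each $g\in G$ there is $n$ with $[x,{}_ng]=1$, then $x\in\zeta_\infty(G)$.
\end{itemize}

\begin{lemma}\label{l-grow}
Let $N$ be a non-nilpotent normal subgroup of a finite group $G$, and let $a\in G$. Then there is $b\in aN$ such that $|\E(b)|>|\E(aN)|$, where $\E(aN)$ is the sink in $G/N$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $b\in aN$ the surjection $\E(b)\to\E(aN)$ is a bijection, so that $\E(b)\cap N=\{1\}$. Thus $b$ is Engel on $N$, and hence on $H=N\langle a\rangle$, because $H'\leq N$. By (B1), the whole coset $aN$ lies in $F(H)$. Therefore $N\leq F(H)$, a contradiction.
\end{proof}

\begin{lemma}\label{l-hyper}
Let $N\leq F$ be normal subgroups of a finite group $G$, with $F$ nilpotent, and let $T$ be a subset with $G=FT$. If every $t\in T$ is Engel on $N$, then $N\leq\zeta_\infty(G)$.
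\end{lemma}

\begin{proof}
The subgroups $N_0=N$ and $N_{i+1}=[N_i,F]$ are normal in $G$ and descend to $1$. An element $g=ft$, where $f\in F$ and $t\in T$, acts on each factor $N_i/N_{i+1}$ as $t$ does. So for $x\in N_i$ we have $[x,{}_ng]\in N_{i+1}$ for some $n$. Hence every $g\in G$ is Engel on $N$, and (B2) applies.
\end{proof}

\section{Profinite almost Engel groups}\label{s-prof}

\begin{proposition}\label{p-prof}
An almost Engel profinite group $G$ has an open normal subgroup whose image in every finite quotient of $G$ lies in the hypercentre.
\end{proposition}

\begin{proof}
We first show that some open normal subgroup $F$ is pronilpotent. Suppose that none is. Then we can choose successively open normal subgroups $G=N_1>N_2>\cdots$ of $G$ with every $N_i/N_{i+1}$ non-nilpotent. Starting from $a_1=1$ and applying Lemma~\ref{l-grow} in $G/N_{i+1}$, we find elements $a_{i+1}\in a_iN_i$ such that
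$$
|\E(a_{i+1}N_{i+1})|>|\E(a_iN_i)|\qquad\text{for all }i.
$$
By compactness, the nested closed sets $a_iN_i$ have a common element $g$. The finite set $\E(g)$ maps onto every $\E(a_iN_i)$, which is impossible.

Now let $T$ be a transversal of $F$ in $G$. Since $\bigcup_{t\in T}\E(t)$ is finite, $G$ has an open normal subgroup $N\leq F$ that meets this set only in $1$. Every $t\in T$ is then Engel on $N$. Lemma~\ref{l-hyper}, applied to the images of $N$, $F$, $T$ in each finite quotient, shows that $N$ is as required.
\end{proof}

\section{Compact almost Engel groups}\label{s-comp}

We use two standard facts (see \cite[Chapters~2 and~5]{h-m}). By the Peter--Weyl theorem, the continuous finite-dimensional unitary representations of a compact group separate its points. A closed subgroup $L$ of the unitary group $U(d)$ is a Lie group, so its identity component is open and is generated by the one-parameter subgroups $\{e^{sX}\mid s\in\mathbb R\}$ contained in $L$.

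\begin{lemma}\label{l-unitary}
If a closed subgroup $L$ of $U(d)$ is almost Engel, then $Z(L)$ is open in $L$.
\end{lemma}

\begin{proof}
It suffices to show that each $g\in L$ centralizes each one-parameter subgroup $\{e^{sX}\}$ of $L$. The matrix functions
$$
f_n(s)=[e^{sX},{}_ng]
$$
are real-analytic, being products of constant matrices and the matrices $e^{\pm sX}$. The real line is covered by the countably many sets $\{s\mid f_n(s)=z\}$, where $n\geq1$ and $z\in\E(g)$. One of these sets is uncountable and so has a limit point. Hence some $f_n$ is constant.

Let $\alpha$ be the linear operator $Y\mapsto g^{-1}Yg$ on the complex $d\times d$ matrices. Since $f_i(0)=1$, differentiating $f_{i+1}=f_i^{-1}g^{-1}f_ig$ gives $f_{i+1}'(0)=(\alpha-1)f_i'(0)$. Therefore
$$
(\alpha-1)^nX=f_n'(0)=0.
$$
The operator $\alpha$ preserves the inner product $\operatorname{tr}(Y_1^*Y_2)$, so it is diagonalizable. It follows that $(\alpha-1)X=0$, that is, $g$ commutes with $X$.
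\end{proof}

\begin{lemma}\label{l-comp}
Let $G$ be an almost Engel compact group.

{\rm (a)} The group $G/Z(G)$ is profinite.

{\rm (b)} If the image of a subgroup $N\leq G$ in every finite quotient of $G/Z(G)$ lies in the hypercentre, then $N$ centralizes every sink of $G$.
\end{lemma}

\begin{proof}
Let $\rho$ run over the continuous finite-dimensional unitary representations of $G$, and put $L_\rho=\rho(G)$. By Lemma~\ref{l-unitary}, the maps $G\to L_\rho/Z(L_\rho)$ have open kernels. These kernels intersect in $Z(G)$, since the $\rho$ separate points. This proves (a), and shows that each $L_\rho/Z(L_\rho)$ is a finite quotient of $G/Z(G)$.

In (b) we therefore have $\rho(N)\leq\zeta_c(L_\rho)$ for some $c\geq 1$ depending on $\rho$. On the other hand, $\rho(\E(g))\subseteq\gamma_c(L_\rho)$ for all $g\in G$. The subgroups $\zeta_c$ and $\gamma_c$ of any group centralize each other \cite[5.1.11]{rob}. So for $u\in N$ and $z\in\E(g)$ we have $\rho([z,u])=1$ for every $\rho$, whence $[z,u]=1$.
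\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-comp}(a), Proposition~\ref{p-prof} applies to $G/Z(G)$. Let $N$ be the inverse image in $G$ of the open subgroup that it provides. Then $N$ has finite index, and it centralizes every sink by Lemma~\ref{l-comp}(b). By Lemma~\ref{l-gen}, the sinks generate a finite normal subgroup $K$, and $G/K$ is Engel.

The subgroup $KZ(G)$ is closed, so $G/KZ(G)$ is an Engel profinite group. It is locally nilpotent by the Wilson--Zelmanov theorem, and hence so is its central extension $G/K$.
\end{proof}

\section{Groups with bounded Engel sinks}\label{s-bound}

In view of Lemma~\ref{l-gen}, a bound for $|K|$ will follow from a bound for $|G:N|$. This is a question about finite groups.

\begin{theorem}\label{t-fin}
If all sinks of a finite group $G$ have at most $m$ elements, then $|G:\zeta_\infty(G)|$ is $m$-bounded.
\end{theorem}

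In the next two lemmas $G$ and $m$ are as in this theorem.

\begin{lemma}\label{l-count}
If $A$ is an abelian subgroup of $G$, then $|A:A\cap F(G)|\leq (m^2)!$.
\end{lemma}

\begin{proof}
Let $\Omega=\bigcup_{a\in A}\E(a)$, and let $z\in\E(a)$ with $a\in A$. The set $\E(a)$ is invariant under conjugation by $A$, so $|A:C_A(z)|\leq m$. Each $c\in C_A(z)$ commutes with all the elements $[z,{}_na]$. Hence $[z,{}_n(ca)]=[z,{}_na]$ for all $n$, and $z\in\E(ca)$. Thus each point of $\Omega$ lies in the sinks of at least $|A|/m$ elements of $A$, and
$$
|\Omega|\cdot\frac{|A|}{m}\leq\sum_{a\in A}|\E(a)|\leq m|A|.
$$
So $|\Omega|\leq m^2$. If $a\in A$ acts trivially on $\Omega$ by conjugation, then it centralizes its own sink, so $\E(a)=\{1\}$ and $a\in F(G)$ by (B1). The lemma follows.
\end{proof}

\begin{lemma}\label{l-avoid}
Suppose that $g\in G$ normalizes a nilpotent subgroup $H$, and let $r=|\E(g)\cap H|$. Then $H$ has a subgroup of index at most $r!$ that meets $\E(g)$ only in $1$.
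\end{lemma}

\begin{proof}
We use induction on $r$. Let $\varphi$ be the endomorphism $v\mapsto[v,g]$ of $H/H'$. For large $n$, Fitting's lemma gives $H/H'=\operatorname{Ker}\varphi^n\times\operatorname{Im}\varphi^n$, and $\operatorname{Im}\varphi^n$ is the image of $\E(g)\cap H$.

If $\operatorname{Im}\varphi^n=1$, then $H\langle g\rangle/H'$ is nilpotent. Since $H$ is also nilpotent, so is $H\langle g\rangle$ by Hall's criterion \cite[5.2.10]{rob}. Then $r=1$ and we take $H$ itself. Otherwise, let $H_1$ be the inverse image of $\operatorname{Ker}\varphi^n$ in $H$. It is normalized by $g$, has index at most $r$, and does not contain $\E(g)\cap H$. The induction hypothesis applied to $H_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fin}]
Put $F=F(G)$, and let $\Phi$ be the Frattini subgroup of $G$. By theorems of Gasch\"utz \cite[\S\,III.4]{hup}, the Fitting subgroup of $G/\Phi$ is $F/\Phi$, and it has a complement $C\cong G/F$. By Lemma~\ref{l-count} applied to $G/\Phi$, the abelian subgroups of $C$ have order at most $b=(m^2)!$. In particular, the prime divisors of $|C|$ are at most $b$. A maximal abelian normal subgroup $A$ of a Sylow subgroup $P$ of $C$ satisfies $C_P(A)=A$, so $|P|\leq|A|\cdot|\operatorname{Aut}A|\leq b!$. Hence $|G:F|\leq(b!)^b$.

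Let $T$ be a transversal of $F$ in $G$. For each $t\in T$, Lemma~\ref{l-avoid} gives a subgroup of index at most $m!$ in $F$ that meets $\E(t)$ only in $1$. The intersection of these subgroups has $m$-bounded index in $G$, and so does its normal core $N$. Every $t\in T$ is Engel on $N$, so $N\leq\zeta_\infty(G)$ by Lemma~\ref{l-hyper}.
\end{proof}

\begin{corollary}[Khukhro--Shumyatsky]\label{c-bound}
If all sinks of an almost Engel compact group $G$ have at most $m$ elements, then $G$ has a normal subgroup $K$ of finite $m$-bounded order with $G/K$ locally nilpotent.
\end{corollary}

\begin{proof}
For each open normal subgroup $U$ of $G$, let $N_U$ be the inverse image of $\zeta_\infty(G/U)$. The indices $|G:N_U|$ are $m$-bounded by Theorem~\ref{t-fin}; choose $U$ for which this index is largest. For any open normal subgroup $V$ we have $N_{U\cap V}\leq N_U\cap N_V$, so $N_U=N_{U\cap V}\leq N_V$. Thus the image of $N_U$ in every finite quotient lies in the hypercentre, and $N_U$ centralizes every sink by Lemma~\ref{l-comp}(b).

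By Lemma~\ref{l-gen}, the subgroup $K$ generated by the sinks has $m$-bounded order. The quotient $G/K$ was shown to be locally nilpotent in the proof of Theorem~\ref{t-main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dcs} L. Dal Berto, J. Caldeira, and P. Shumyatsky, Finite and profinite groups with small Engel sinks of $p$-elements, arXiv:2505.01409.

\bibitem{dgms} M. De Falco, F. de Giovanni, C. Musella, and Ya. P. Sysak, On the upper central series of infinite groups, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 385--389.

\bibitem{h-m} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, De Gruyter, Berlin, 2006.

\bibitem{hup} B. Huppert, \emph{Endliche Gruppen}. I, Springer, Berlin, 1967.

\bibitem{ks16} E. I. Khukhro and P. Shumyatsky, Almost Engel finite and profinite groups, \emph{Int. J. Algebra Comput.} \textbf{26} (2016), 973--983.

\bibitem{ks} E. I. Khukhro and P. Shumyatsky, Almost Engel compact groups, \emph{J. Algebra} \textbf{500} (2018), 439--456; arXiv:1610.02079.

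\bibitem{ks-count} E. I. Khukhro and P. Shumyatsky, Compact groups with countable Engel sinks, arXiv:1908.11637.

\bibitem{ks26} E. I. Khukhro and P. Shumyatsky, On finite groups containing an element whose Engel sink is small, arXiv:2605.08607.

\bibitem{kos} L. A. Kurdachenko, J. Otal, and I. Ya. Subbotin, On a generalization of Baer theorem, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 2597--2602; arXiv:1111.0224.

\bibitem{med} Yu. Medvedev, On compact Engel groups, \emph{Israel J. Math.} \textbf{135} (2003), 147--156.

\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{wi-ze} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \emph{J. Pure Appl. Algebra} \textbf{81} (1992), 103--109.

\end{thebibliography}
\end{document}
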